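\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}

\title[The mean autocorrelation inequality]{The sharp constant in the mean autocorrelation inequality of Barnard and Steinerberger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the inequality of Barnard and Steinerberger that bounds the mean of the autocorrelation of $f$ over $[-1/2,1/2]$ by $\|f\|_1\|f\|_2$. The extremizer is unique up to symmetries and is piecewise trigonometric. We also prove uniqueness for the Gaussian mean of Madrid and Ramos. For both means, the fixed point iteration proposed by de Dios Pont and Madrid converges to the extremizer from every symmetric decreasing initial function.
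\end{abstract}

\maketitle

\section{Introduction}

For a symmetric decreasing weight $w\geq0$ on $\R$ and a real function $f\in L^1(\R)\cap L^2(\R)$, $f\neq0$, put
$$Q(f)=\int_\R\int_\R f(x)f(x+t)\,w(t)\,dx\,dt,\qquad J(f)=\frac{Q(f)}{\|f\|_1\|f\|_2},$$
and let $C(w)=\sup_fJ(f)$. The two weights that have been studied are
$$\chi=\mathbf 1_{[-1/2,1/2]}\qquad\text{and}\qquad G(x)=e^{-\pi x^2}.$$
Motivated by the connection between convolution inequalities and generalized Sidon sets \cite{CRV}, Barnard and Steinerberger \cite{BS} proved that $0.8\leq C(\chi)\leq0.91$. Their work left the following question open: \emph{What is the value of $C(\chi)$, and which functions attain it?}

Madrid and Ramos \cite{MR} lowered the upper bound to $0.865$ by means of the sharp Hausdorff--Young inequality, and introduced the Gaussian version of the problem. De Dios Pont and Madrid \cite{DM} proved that a compactly supported extremizer exists and derived its Euler--Lagrange equation. By discretizing the problem they computed $C(\chi)\approx0.80558$ and $C(G)\approx0.71525$, with errors of order $10^{-5}$. To our knowledge, no formula for $C(\chi)$ or for its extremizers has been found, and uniqueness has not been established for either weight. For recent progress on companion problems, see \cite{CG,CKR}.

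We answer the question completely. For $0\leq t\leq1$ define
\begin{equation}\label{defs}
\begin{gathered}
\alpha(t)=\arctan\frac t{\sqrt2},\qquad u(t)=1-t+\frac{t\,\alpha(t)}{\sqrt2},\\
\ell(t)=\pi+2\sqrt2\,\alpha(t)-4\arctan t.
\end{gathered}
\end{equation}

\begin{thm}\label{main}
The equation
\begin{equation}\label{root}
2u(t)\bigl(2u(t)+t\bigr)=(1+t^2)\,\ell(t)
\end{equation}
has exactly one solution $\tau=0.2524928\ldots$ in $(0,1/2)$, and
$$C(\chi)=\frac{\sqrt{2(1+\tau^2)}}{2u(\tau)+\tau}=0.8055898\ldots$$
Put $\alpha=\alpha(\tau)$, $a=1/\ell(\tau)$ and $\delta=a\alpha/\sqrt2$. The extremizers are exactly the non-zero multiples of translates of the even function given for $x\geq0$ by
\begin{equation}\label{formula}
\begin{cases}
\cos\bigl(\sqrt2\,x/a\bigr),&0\leq x\leq\delta,\\[2pt]
\sqrt{1+\sin^2\alpha}\,\cos\bigl(\frac\pi4+(x-\frac14)/a\bigr),&\delta\leq x\leq\frac12-\delta,\\[2pt]
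\frac1{\sqrt2}\bigl[\sin\alpha-\sin\bigl(\sqrt2\,(x-\frac12)/a\bigr)\bigr],&\frac12-\delta\leq x\leq\frac12+\delta,\\[2pt]
0,&x\geq\frac12+\delta.
\end{cases}
\end{equation}
\end{thm}

The value of $C(\chi)$ is compared with the computation of \cite{DM} in Remark \ref{numerics}.

Let $\F$ be the set of symmetric decreasing probability densities in $L^2(\R)$. For $f\in\F$, set
\begin{equation}\label{defT}
Tf=\frac{\bigl(w*f-\tfrac12Q(f)\bigr)_+}{d(f)},\qquad d(f)=\int_\R\bigl(w*f-\tfrac12Q(f)\bigr)_+dx.
\end{equation}
Up to normalization, $T$ is the ``conjectured iterative method'' of \cite{DM}. Its convergence was observed numerically there, and a proof was left open.

\begin{thm}\label{second}
Let $w=\chi$ or $w=G$. There is a function $f_w\in\F$ such that
\begin{enumerate}
\item the extremizers for $C(w)$ are exactly the non-zero multiples of translates of $f_w$;
\item $T^nf\to f_w$ uniformly on $\R$, for every $f\in\F$.
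\end{enumerate}
\end{thm}

Uniqueness fails for some symmetric decreasing weights, and convergence to an extremizer can fail if the initial function is not symmetric decreasing; see Section \ref{remarks}.

The fixed points of $T$ solve an equation of the form $af=(w*f-b)_+$, which also describes steady states of aggregation equations with quadratic diffusion. We borrow from Burger, Di Francesco and Franek \cite{BDF} (see also Kaib \cite{K}) the idea of differentiating this equation to obtain a linear eigenvalue problem with a positive kernel. Those papers prove uniqueness for regular kernels when $a$ is \emph{prescribed}. Here $a$ is itself unknown, and the main task is to show that only one value can occur.

In Section \ref{maxprob} we show that $T$ increases $J$ and that its orbits accumulate only at fixed points. Section \ref{variation} studies the equation for the fixed points. We solve it explicitly for $\chi$ in Section \ref{box}, and prove uniqueness for $G$ in Section \ref{gauss}. The theorems are deduced in Section \ref{proofs}.

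\section{The maximization problem}\label{maxprob}

In this section $w$ is $\chi$ or $G$, so $\|w\|_1=\|w\|_\infty=1$. We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$, and
$$q(f)=Q(f)/\|f\|_2^2.$$
For $f\in\F$ we have $Q(f)\leq\min(1,\|f\|_2^2)$, and so
\begin{equation}\label{trivial}
J(f)=q(f)\|f\|_2\leq\min\bigl(\|f\|_2,\|f\|_2^{-1}\bigr),\qquad J(f)^2=Q(f)q(f)\leq q(f).
\end{equation}
The function $w*f$ is a continuous symmetric decreasing probability density, and $w*f(0)\geq Q(f)>0$. Hence $T$ maps $\F$ into $\F$.

Put $c=0.22$ if $w=\chi$, and $c=0$ if $w=G$. Then $\widehat w\geq-c$, so the quadratic form $Q(f)+c\|f\|_2^2$ is non-negative.

\begin{lem}\label{ascent}
If $f\in\F$ and $q(f)>2c$, then $J(Tf)\geq J(f)$, with equality only if $Tf=f$.
\end{lem}

\begin{proof}
Let $g=Tf$, $d=d(f)$ and $q=q(f)$. We have $w*f\leq dg+Q(f)/2$, with equality where $g>0$. Integrating against $f$ and against $g$ gives
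\begin{equation}\label{two}
d\langle f,g\rangle\geq\tfrac12Q(f),\qquad\langle g,w*f\rangle=d\|g\|_2^2+\tfrac12Q(f).
\end{equation}
Set
$$\rho=\frac{\|g\|_2}{\|f\|_2},\qquad\kappa=\frac{\langle f,g\rangle}{\|f\|_2\|g\|_2}\in(0,1],\qquad B=\frac{\langle g,w*f\rangle}{\|f\|_2\|g\|_2}.$$
Eliminating $d$ from (\ref{two}) yields $B\geq\frac q{2\rho}+\frac q{2\kappa}$. By the Cauchy--Schwarz inequality for the form $Q+c\|\cdot\|_2^2$,
\begin{align*}
\sqrt{(q(g)+c)(q+c)}&\geq B+c\kappa\\
&\geq\frac{(q/\rho+c)+(q+c)}2+(1-\kappa)\Bigl(\frac q{2\kappa}-c\Bigr)\\
&\geq\sqrt{(q/\rho+c)(q+c)}.
\end{align*}
Since $q>2c$, the last inequality is strict unless $\kappa=1$. Thus $\rho\,q(g)\geq q$, which says that $J(g)\geq J(f)$. If equality holds, then $f$ and $g$ are proportional probability densities, and so they coincide.
\end{proof}

The hypothesis of the lemma is automatic after one step.

\begin{lem}\label{half}
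If $w=\chi$ and $f\in\F$, then $q(Tf)\geq1/2$.
\end{lem}

\begin{proof}
Let $U=\chi*f$ and $\Phi(r)=\int_0^rf$. The function $\Phi$ is concave on $[0,\infty)$, and $U(x)=\Phi(\frac12+x)+\Phi(\frac12-x)$ for $|x|\leq\frac12$. Moreover,
\begin{equation}\label{edge}
U(\tfrac12)=\Phi(1)\geq\Phi(\tfrac12)=\tfrac12U(0)\geq\tfrac12Q(f).
\end{equation}
Therefore $g=Tf$ is concave on $[-\frac12,\frac12]$.

It suffices to check that $\chi*g(x)\geq g(x)/2$ for $x\geq0$. For $x\geq\frac14$ this holds because $g\geq g(x)$ on $[x-\frac12,x]$. For $x\leq\frac14$, the function $g$ is concave and non-negative on $[x-\frac12,\frac12]$, and is at least $g(x)$ on $[-x,x]$. Comparison with a trapezoid gives $\chi*g(x)\geq\frac12(1+x)g(x)$.
\end{proof}

\begin{prop}\label{orbit}
Let $f\in\F$ and $f_n=T^nf$. The sequence $(J(f_n))_{n\geq1}$ is non-decreasing. Every subsequence of $(f_n)$ has a further subsequence that converges uniformly to a fixed point $h\in\F$ of $T$, and $J(h)=\lim_nJ(f_n)$.
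\end{prop}

\begin{proof}
Monotonicity follows from Lemmas \ref{ascent} and \ref{half}. Let $j=J(f_1)>0$. By (\ref{trivial}) and (\ref{two}), for $n\geq1$,
$$j\leq\|f_n\|_2\leq j^{-1},\qquad Q(f_n)\geq j^2,\qquad d(f_n)\geq j^4/2.$$
Since $w*f_n$ has integral $1$, the function $f_{n+1}$ is supported in $[-j^{-2},j^{-2}]$. Also $w*f_n\leq1$, and
$$|w*f_n(x+y)-w*f_n(x)|\leq j^{-1}\|w(\cdot+y)-w\|_2.$$
So $(f_n)_{n\geq2}$ is uniformly bounded and equicontinuous, with supports in a fixed interval, and the Arzel\`a--Ascoli theorem applies.

If $f_{n_i}\to h$ uniformly, then $h\in\F$, $q(h)>2c$, and $f_{n_i+1}\to Th$ uniformly. Hence $J(Th)=\lim_nJ(f_n)=J(h)$, and Lemma \ref{ascent} gives $Th=h$.
\end{proof}

\section{The Euler--Lagrange equation}\label{variation}

In this section $w$ is $\chi$ or $e^{-\lambda x^2}$ for some $\lambda>0$. Call a non-zero symmetric decreasing function $f\geq0$ in $L^1\cap L^2$ \emph{critical} if, for some $a,b>0$,
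\begin{equation}\label{EL}
af=(w*f-b)_+\qquad\text{and}\qquad a\|f\|_2^2=b\|f\|_1.
\end{equation}
This is the Euler--Lagrange equation of $J$. Positive multiples of critical functions are critical. Integrating the first equation against $f$ gives
\begin{equation}\label{Qab}
Q(f)=2a\|f\|_2^2=2b\|f\|_1.
\end{equation}
A fixed point of $T$ is critical, with $a=d(f)$ and $b=Q(f)/2$: the second condition in (\ref{EL}) follows on integrating the first against $f$.

Since $w*f$ is continuous and vanishes at infinity, a critical function is continuous, and $\{f>0\}=(-R,R)$ for some finite $R$. It follows that $w*f$ is continuously differentiable with bounded derivative. So $f$ is Lipschitz on $\R$, it is $C^1$ on $(-R,R)$, and
\begin{equation}\label{diff}
af'=(w*f)'=w*f'\quad\text{on }(-R,R).
\end{equation}
For $w=\chi$ this is the delay equation
\begin{equation}\label{delay}
af'(x)=f(x+\tfrac12)-f(x-\tfrac12),\qquad|x|<R.
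\end{equation}

\begin{lem}\label{schur}
Let $f$ be critical. Then $f'<0$ on $(0,R)$, and
\begin{equation}\label{odd}
Q(\psi)\leq a\|\psi\|_2^2\quad\text{for every odd }\psi\in L^2\text{ supported in }[-R,R].
\end{equation}
If $w=\chi$, then $R>1/2$.
\end{lem}

\begin{proof}
Let $\varphi=-f'\geq0$ on $(0,R)$. As $f'$ is odd, (\ref{diff}) becomes
$$a\varphi(x)=\int_0^Rk(x,y)\varphi(y)\,dy,\qquad k(x,y)=w(x-y)-w(x+y)\geq0.$$
For a Gaussian weight $k>0$, and so $\varphi>0$.

Now let $w=\chi$ and $U=\chi*f$. Near the ends of $(-R,R)$ we have $U<U(0)$, so $2b\|f\|_1=\int fU<\|f\|_1U(0)$. As in (\ref{edge}), $U(\frac12)\geq U(0)/2>b$, whence $R>\frac12$. Suppose that $\varphi(x)=0$ for some $x\in(0,R)$. By (\ref{delay}), $f$ is constant on $[|x-\frac12|,x+\frac12]$, and its value there is positive because $|x-\frac12|<R$. Hence $x+\frac12<R$ and $\varphi(x+\frac12)=0$. This cannot be repeated indefinitely, so $\varphi>0$ in this case too.

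Finally we apply Schur's test. Using the symmetry of $k$ and the inequality
$$2\psi(x)\psi(y)\leq\psi(x)^2\frac{\varphi(y)}{\varphi(x)}+\psi(y)^2\frac{\varphi(x)}{\varphi(y)},$$
we obtain
$$Q(\psi)=2\int_0^R\!\!\int_0^Rk(x,y)\psi(x)\psi(y)\,dx\,dy\leq2a\int_0^R\psi^2\,dx.\qedhere$$
\end{proof}

\section{On the Barnard--Steinerberger constant}\label{box}

Throughout this section $w=\chi$. We first deal with equation (\ref{root}).

\begin{lem}\label{rootlem}
Equation (\ref{root}) has exactly one solution $\tau$ in $(0,\frac12)$. It has no solution $t\in[\frac12,1]$ with $\ell(t)>2$.
\end{lem}

\begin{proof}
Differentiating (\ref{defs}), we find on $[0,1]$ that
$$-1\leq u'=-1+\frac{\alpha}{\sqrt2}+\frac t{2+t^2}\leq-1+t,\qquad\ell'=\frac{-4}{(1+t^2)(2+t^2)}\geq-2.$$
Thus $1-t\leq u\leq1-t+t^2/2$, and $\ell\geq\pi-2t>2$ on $[0,\frac12]$. For $\frac12\leq t\leq1$,
\begin{equation}\label{74}
\frac{2u(2u+t)}{1+t^2}\leq\bigl(1+(1-t)^2\bigr)\Bigl(1+\frac{1-t}{1+t^2}\Bigr)\leq\frac54\cdot\frac75<2,
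\end{equation}
which proves the second assertion.

Let $F=2u(2u+t)-(1+t^2)\ell$. Then $F(0)=4-\pi>0$, and $F(\frac12)<0$ by (\ref{74}). On $[0,\frac12]$,
\begin{align*}
F'&=2u'(4u+t)+2u-2t\ell+\frac4{2+t^2}\\
&\leq-(6-8t)u-2t(1-t)-4t+2\leq-4+8t-6t^2<0.
\end{align*}
The first assertion follows.
\end{proof}

\begin{prop}\label{boxprop}
Every critical function $f$ is a positive multiple of the function (\ref{formula}), and
$$J(f)=\frac{\sqrt{2(1+\tau^2)}}{2u(\tau)+\tau}.$$
\end{prop}

\begin{proof}
Normalize $f(0)=1$. We begin by bounding $R$. Since $\widehat\chi<1$ almost everywhere, (\ref{Qab}) gives $a<\frac12$. The odd function $\psi=\mathbf 1_{[0,3/4]}-\mathbf 1_{[-3/4,0]}$ satisfies
$$Q(\psi)=2\cdot\tfrac12-2\cdot\tfrac18=\tfrac12\|\psi\|_2^2.$$
So (\ref{odd}) forces $R<\frac34$. Together with Lemma \ref{schur}, this shows that $R=\frac12+\delta$ with $0<\delta<\frac14$.

We can now solve (\ref{delay}). For $|s|<\delta$ we have $f(s\pm1)=0$, so
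$$af'(s)=f(s+\tfrac12)-f(s-\tfrac12),\qquad af'(s\pm\tfrac12)=\mp f(s).$$
Hence $a^2f''(s)=-2f(s)$. Put $\alpha=\sqrt2\,\delta/a$. As $f$ is even and $f(R)=0$, we get for $|s|\leq\delta$
\begin{equation}\label{piece1}
f(s)=\cos(\sqrt2\,s/a),\qquad f(\tfrac12+s)=\frac{\sin\alpha-\sin(\sqrt2\,s/a)}{\sqrt2}.
\end{equation}
For $|s|<\frac14-\delta$ we have $f(\frac34+s)=0$, so $v(s)=f(\frac14+s)$ satisfies $av'(s)=-v(-s)$. Then $a^2v''=-v$ and $av'(0)=-v(0)$. Therefore, for some $D>0$,
\begin{equation}\label{piece2}
f(\tfrac14+s)=D\cos(\tfrac\pi4+s/a),\qquad|s|\leq\tfrac14-\delta.
\end{equation}

Put $\gamma=\frac\pi4-(\frac14-\delta)/a$. The positivity of $f$ on $(-R,R)$ implies that $0<\alpha<\frac\pi2$ and $0<\gamma<\frac\pi4$. Continuity at $\delta$ and at $\frac12-\delta$ gives
$$D\cos\gamma=\cos\alpha,\qquad D\sin\gamma=\sqrt2\sin\alpha.$$
Let $t=\tan\gamma\in(0,1)$. Then $\tan\alpha=t/\sqrt2$, so $\alpha=\alpha(t)$, and
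$$D^2=1+\sin^2\alpha=(1+t^2)\cos^2\alpha.$$
The definitions of $\alpha$ and $\gamma$ give $\frac14=a(\frac\pi4-\gamma+\frac\alpha{\sqrt2})$, that is, $a=1/\ell(t)$.

It remains to impose the second condition in (\ref{EL}). Write $u=u(t)$. From (\ref{piece1}) and (\ref{piece2}),
\begin{equation}\label{bm}
\begin{split}
b&=\chi*f(R)=\int_\delta^Rf\,dx=aD(\cos\gamma-\sin\gamma)+a\alpha\sin\alpha=au\cos\alpha,\\
\|f\|_1&=2b+\sqrt2\,a\sin\alpha=a(2u+t)\cos\alpha.
\end{split}
\end{equation}
The same formulas show that $f(s-\frac12)^2+f(s)^2+f(s+\frac12)^2=D^2$ for $|s|\leq\delta$, and that $f(s-\frac14)^2+f(s+\frac14)^2=D^2$ for $|s|\leq\frac14-\delta$. Consequently,
\begin{equation}\label{N}
\|f\|_2^2=D^2\bigl(2\delta+2(\tfrac14-\delta)\bigr)=\tfrac12(1+t^2)\cos^2\alpha.
\end{equation}
Thus $a\|f\|_2^2=b\|f\|_1$ is exactly equation (\ref{root}). Since $\ell(t)=1/a>2$, Lemma \ref{rootlem} gives $t=\tau$, and $f$ is the function (\ref{formula}).

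Finally, by (\ref{Qab}), (\ref{bm}) and (\ref{root}),
$$J(f)^2=\frac{4ab}{\|f\|_1}=\frac{4u}{\ell(\tau)(2u+\tau)}=\frac{2(1+\tau^2)}{(2u+\tau)^2}.\qedhere$$
\end{proof}

\section{The Gaussian weight has at most one critical function}\label{gauss}

A dilation by $\sqrt{2\pi}$ maps critical functions for $G$ to critical functions for $e^{-x^2/2}$. We therefore take $w(x)=e^{-x^2/2}$ in this section, so that $\widehat w=\sqrt{2\pi}\,w$.

\begin{lem}\label{apriori}
If $f$ is critical, then $\sqrt{2\pi}/3\leq a<1$ and $R<9/5$.
\end{lem}

\begin{proof}
Let $I=\int xf(x)(w*f)'(x)\,dx$. By (\ref{diff}), $I=-\frac a2\|f\|_2^2$. On the other hand, symmetrizing in $x,y$ and using $zw'(z)=-w(z)-w''(z)$,
$$I=\frac12\iint f(x)f(y)(x-y)w'(x-y)\,dx\,dy=\frac12\bigl(Q(f')-Q(f)\bigr).$$
By (\ref{Qab}), it follows that $Q(f')=a\|f\|_2^2$. But (\ref{diff}) also gives $Q(f')=a\|f'\|_2^2$, so $\|f'\|_2=\|f\|_2$.

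Let $\xi$ be a random variable with density proportional to $|\widehat f|^2$, and let $X=\xi^2/2$. By Plancherel's theorem, these identities and (\ref{Qab}) read
$$\mathbb EX=\tfrac12,\qquad\mathbb Ee^{-X}=\frac{2a}{\sqrt{2\pi}},\qquad\mathbb E\bigl[(X-\tfrac14)e^{-X}\bigr]=0.$$
Since $1+(x-\frac14)\leq e^{x-1/4}$, we obtain
$$\mathbb Ee^{-X}=\mathbb E\bigl[(\tfrac34+X)e^{-X}\bigr]\leq e^{-1/4},$$
and so $a\leq\frac12\sqrt{2\pi}\,e^{-1/4}<1$.

Next, the function $(1+x)e^{-x}-1+x/3$ is non-negative on $[0,\infty)$. Indeed, it vanishes at $0$ and tends to infinity, and at a critical point $xe^{-x}=\frac13$, so that its value there is $(x+x^{-1}-2)/3\geq0$. Hence
$$\mathbb Ee^{-X}=\tfrac45\,\mathbb E\bigl[(1+X)e^{-X}\bigr]\geq\tfrac45\bigl(1-\tfrac16\bigr)=\tfrac23,$$
which is the lower bound for $a$.

To bound $R$, let $r=\frac95$ and $\psi(x)=x\mathbf 1_{[-r,r]}(x)$, so $\|\psi\|_2^2=\frac23r^3$. The autocorrelation of $\psi$ vanishes for $|z|>2r$, and for $|z|\leq2r$ it equals
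$$P(z)=\tfrac23r^3-r^2|z|+\tfrac16|z|^3.$$
We have $\int_\R Pw\,dz=\frac23r^3\sqrt{2\pi}-2r^2+\frac23$, while
$$\int_{|z|>2r}Pw\,dz\leq2e^{-2r^2}\int_0^\infty\bigl(r^2s+rs^2+\tfrac16s^3\bigr)e^{-2rs}ds<e^{-2r^2}<0.002.$$
Therefore
$$\frac{Q(\psi)}{\|\psi\|_2^2}>\sqrt{2\pi}-\frac3r+\frac1{r^3}-0.001>1>a,$$
and (\ref{odd}) implies that $R<r$.
\end{proof}

\begin{prop}\label{gaussprop}
Any two critical functions are proportional.
\end{prop}

\begin{proof}
Suppose that $f_1,f_2$ are distinct critical functions with $\|f_i\|_2=1$, and let $a_i,b_i$ be their parameters. We will show that their span contributes too much to the trace of $Q$. Put
$$\kappa=\langle f_1,f_2\rangle\in(0,1),\qquad B=\langle f_1,w*f_2\rangle,\qquad\sigma=a_1+a_2.$$
We claim that
\begin{equation}\label{cross}
B\leq\tfrac12\sigma(1+\kappa).
\end{equation}
Since $w*f_i\leq a_if_i+b_i$ everywhere, $B\leq a_2\kappa+b_2\|f_1\|_1$ and $B\leq a_1\kappa+b_1\|f_2\|_1$. If (\ref{cross}) were false, we would have
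$$b_2\|f_1\|_1>\frac{\sigma+\kappa(a_1-a_2)}2>0,\qquad b_1\|f_2\|_1>\frac{\sigma-\kappa(a_1-a_2)}2>0.$$
Multiplying, and recalling that $b_i\|f_i\|_1=a_i$, would give
$$a_1a_2>\tfrac14\bigl(\sigma^2-\kappa^2(a_1-a_2)^2\bigr)\geq a_1a_2.$$
This proves (\ref{cross}).

The functions $g_\pm=(f_1\pm f_2)/\sqrt{2\pm2\kappa}$ are orthonormal. Using $Q(f_i)=2a_i$, (\ref{cross}) and Lemma \ref{apriori}, we find that
$$Q(g_+)+Q(g_-)=\frac{2(\sigma-\kappa B)}{1-\kappa^2}\geq\sigma\,\frac{2+\kappa}{1+\kappa}\geq\frac32\sigma\geq\sqrt{2\pi}.$$
However, $g_\pm$ are even and supported in $[-r,r]$, where $r=\frac95$. Bessel's inequality gives $\widehat g_+(\xi)^2+\widehat g_-(\xi)^2\leq\int_{-r}^r\cos^2(\xi x)\,dx$. Integrating against $\widehat w/(2\pi)$,
$$Q(g_+)+Q(g_-)\leq\int_{-r}^r\frac{1+w(2x)}2\,dx<\frac95+\frac{\sqrt{2\pi}}4.$$
This is a contradiction, because $\frac34\sqrt{2\pi}>1.87$.
\end{proof}

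\section{Identification of the extremizers}\label{proofs}

Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. Riesz's inequality \cite[Theorem 3.7]{LL} gives
\begin{equation}\label{riesz}
Q(f)\leq Q(|f|)\leq Q(f^*).
\end{equation}
We need two known results on the case of equality.
\begin{enumerate}
\item[(E1)] If $w$ is strictly symmetric decreasing and $Q(|f|)=Q(f^*)$, then $|f|$ is a translate of $f^*$ \cite[Theorem 3.9]{LL}.
\item[(E2)] Let $A,A'\subset\R$ be measurable, and suppose that $|A|$, $|A'|$ and $1$ satisfy the strict triangle inequalities. If $\langle\mathbf 1_A,\chi*\mathbf 1_{A'}\rangle=\langle\mathbf 1_A^*,\chi*\mathbf 1_{A'}^*\rangle$, then $A$ and $A'$ are concentric intervals up to null sets \cite[Theorem 1]{Bu}.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Let $w=\chi$ or $w=G$. By Proposition \ref{orbit}, $T$ has a fixed point $f_w\in\F$. Fixed points are critical, so $f_w$ is the only one, by Propositions \ref{boxprop} and \ref{gaussprop}. Applying Proposition \ref{orbit} again, we get $T^nf\to f_w$ uniformly and $J(Tf)\leq J(f_w)$ for every $f\in\F$. This proves part (2) of Theorem \ref{second}.

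We next show that $f_w$ is the unique maximizer of $J$ on $\F$. If $q(f)>2c$, then Lemma \ref{ascent} gives $J(f)\leq J(Tf)\leq J(f_w)$, and equality forces $f=Tf$, hence $f=f_w$. For $G$ this covers every $f\in\F$. For $\chi$ it applies to $f=\chi$, where $q=J=\frac34$, so $J(f_\chi)\geq\frac34$. The remaining functions have $q(f)\leq0.44$, and (\ref{trivial}) gives $J(f)\leq\sqrt{0.44}<\frac34$.

By (\ref{riesz}), $C(w)=J(f_w)$. Proposition \ref{boxprop} now gives the formula for $C(\chi)$, and shows that $f_\chi$ is a multiple of (\ref{formula}).

Finally, let $f$ be any extremizer, normalized by $\|f\|_1=1$. Then equality holds throughout (\ref{riesz}), and $f^*=f_w$. If $w=G$, then $|f|$ is a translate of $f_w$ by (E1).

Suppose that $w=\chi$, and let $A_s=\{|f|>s\}$. Since $f_\chi$ is continuous and strictly decreasing on $[0,R]$, the map $s\mapsto|A_s|$ is a continuous bijection of $(0,f_\chi(0))$ onto $(0,2R)$. Recall that $1<2R<\frac32$. By the layer cake formula and Riesz's inequality for sets, the equality in (E2) holds for $(A_s,A_{s'})$ for almost every pair $(s,s')$. Given $\varepsilon\in(0,2R-1)$, choose $s'$ such that $1<|A_{s'}|<1+\varepsilon$ and equality holds for almost every $s$. The strict triangle inequalities are satisfied whenever $|A_s|>\varepsilon$. So, for almost every such $s$, the sets $A_s$ are intervals with a common center. Letting $\varepsilon\to0$, we conclude that $|f|$ is a translate of $f_\chi$.

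In both cases, $Q(f)=Q(|f|)$ implies that $f(x)f(y)\geq0$ for almost every $(x,y)$ with $|x-y|<\frac12$. As $\{f\neq0\}$ is an interval up to a null set, $f$ has constant sign.
\end{proof}

\section{Remarks}\label{remarks}

\begin{rem}\label{numerics}
At $t=0.2525$ one has
$$u=0.77904572\ldots,\qquad\ell=2.65200599\ldots,$$
and the function $F$ from Lemma \ref{rootlem} satisfies $F\approx-2.0914\cdot10^{-5}$ and $F'\approx-2.9143$. This gives the digits of $\tau$ and $C(\chi)$ in Theorem \ref{main}, as well as $a\approx0.37707$ and $R\approx0.54711$.

The interval reported in \cite[Table 1]{DM} is $[0.8055809,\,0.8055896]$. Our value lies above its right endpoint, by less than $3\cdot10^{-7}$. This can be checked independently of the uniqueness argument. The function $f$ defined by (\ref{formula}), with $t=0.2525$ in place of $\tau$, is continuous and satisfies (\ref{delay}). Hence $\chi*f=af+b$ on its support, and $Q(f)=a\|f\|_2^2+b\|f\|_1$. By (\ref{bm}) and (\ref{N}), with $\nu=\sqrt{(1+t^2)/2}$,
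$$J(f)=\frac\nu{2u+t}+\frac u{\ell\nu}=0.80558985\ldots$$
So the computed upper bound in \cite{DM} is slightly too small in its seventh decimal place.
\end{rem}

\begin{rem}
Part (2) of Theorem \ref{second} does not extend to all probability densities. For $w=\chi$, the density $\frac12(f_\chi+f_\chi(\cdot-10))$ is fixed by (\ref{defT}), but it is not an extremizer.
\end{rem}

\begin{rem}
Part (1) does not extend to all symmetric decreasing weights. For $0\leq\theta\leq1$, let $J_\theta$ be the functional associated with
$$w_\theta=\theta\chi+\tfrac1{10}(1-\theta)\chi(\cdot/100).$$
Then $J_\theta=\theta J_1+(1-\theta)J_0$, and $J_0(f(\cdot/100))=J_1(f)$. In particular, $C(w_\theta)\geq C(\chi)/2>0.4$. For $f\in\F$ put $L(f)=\|f\|_2^{-2}$. By (\ref{trivial}),
\begin{equation}\label{scales}
J_1^2\leq\min(L,1/L),\qquad J_0^2\leq\min(L/100,100/L).
\end{equation}
Let $M_-(\theta)$ and $M_+(\theta)$ be the suprema of $J_\theta$ over those $f\in\F$ with $L\leq10$ and with $L\geq10$, respectively. They are continuous in $\theta$, and (\ref{scales}) shows that $M_+(1)<M_-(1)$ and $M_-(0)<M_+(0)$. So for some $\theta$ both equal $C(w_\theta)$.

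For this $\theta$ both suprema are attained. Indeed, along a maximizing sequence $L$ stays bounded above and away from $0$, by (\ref{scales}). The sequence is then dominated by a multiple of $\min(|x|^{-1},|x|^{-1/2})\in L^{4/3}$. By Helly's theorem a subsequence converges in $L^{4/3}$, where $Q$ is continuous by Young's inequality. Neither the $L^1$ norm nor the $L^2$ norm can drop in the limit, since $J_\theta$ would then exceed $C(w_\theta)$.

Finally, $J_\theta\leq10^{-1/2}<0.4$ when $L=10$. Thus one extremizer has $L<10$ and another has $L>10$, and they are not related by translation or scalar multiplication.
\end{rem}

We have not found a closed formula for $C(G)$. It would also be interesting to know whether Theorem \ref{second} holds for every even log-concave weight.

\end{document}
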